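# Well-posedness of the compressible Euler equations coupled to an undamped elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness in $H^m$, for every integer $m\ge3$, for the three-dimensional compressible Euler equations coupled to a moving elastic plate. The plate need not be damped, and there may be fluid on one or both sides of it. We obtain existence, uniqueness, continuous dependence in the top norm, and a Lipschitz continuation criterion. Previously, only a priori estimates for a damped plate were available.

## 1. Introduction

Let $\Gamma=\mathbb R^2/\mathbb Z^2$. The plate is the graph $x_3=h(t,y)$, $y\in\Gamma$. A fluid fills the layer $b_+<x_3<h$. Optionally, a second fluid fills $h<x_3<b_-$. The walls $x_3=b_\pm$ are fixed. We label the layers by $\sigma=+,-$ and usually omit the label.

In each layer the density $\rho=\rho_\sigma(p,S)$ is a smooth function of pressure and entropy on an open set $\mathcal O_\sigma$, with $\rho>0$ and $\rho_p>0$. Writing $u=(u',u_3)$, the equations are

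$$
\begin{gathered}
(\partial_t+u\cdot\nabla)p+\frac{\rho}{\rho_p}\operatorname{div}u=0,\qquad
\rho(\partial_t+u\cdot\nabla)u+\nabla p=0,\qquad
(\partial_t+u\cdot\nabla)S=0,\\
u_3=0\ \text{ on the walls},\qquad u_3=h_t+u'\cdot\nabla h\ \text{ on the plate},\\
h_{tt}+\Delta^2h-\nu\Delta h_t=\sum_\sigma\sigma\,p^\sigma|_{x_3=h}+G(h,h_t,\nabla h,\nabla^2h).
\end{gathered}\tag{1.1}
$$

Here $\nu\in[0,1]$, and $G$ is any smooth function, describing for instance an external pressure or a tension. The case of main interest is $\nu=0$.

**Earlier results.** To my knowledge, the best result on (1.1) is due to Kukavica, Nečasová and Tuffaha [5]. They consider one barotropic layer, an initially flat plate, $G=0$ and $\nu=1$. They prove $H^3$ a priori estimates for solutions assumed to be smooth, under the additional hypotheses $h_t(0)\in H^6(\Gamma)$ and $\rho(0)|_{\rm plate}\in H^4(\Gamma)$. They leave the construction of solutions open, and explain that their argument needs structural damping.

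Existence and uniqueness are known for related models: an incompressible inviscid fluid with a plate [6, 1], a compressible inviscid fluid with a rigid body [11], and linear potential flow in a fixed domain coupled to a plate [4].

**What is new.** Theorem 1 constructs the solutions, removes the damping, and adds uniqueness, continuous dependence and a continuation criterion. It allows variable entropy, any initial graph, and two fluids with any jump of tangential velocity. There is no smallness, subsonicity or Rayleigh–Taylor condition. The compatibility conditions imposed on the data are necessary for a solution in the stated class.

**Method.** We start from the main device in the work of Bhandari, Djebour and Nečasová [3] on a viscous fluid with Navier slip and a damped plate. The domain is flattened geometrically and the velocity is transformed by the cofactor matrix (see also [7]). Impermeability then becomes a *linear* boundary condition, the transport field becomes tangent to the boundary, and solutions can be compared in the energy norm.

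The parabolic regularity used in [3] is absent here, and the transformed momentum equation contains a term $u'\cdot\nabla h_t$ that the undamped energy does not control. We remove this term by a corrector built from the heat semigroup on $\Gamma$, with distance from the plate playing the role of time (Lemma 2). The corrector vanishes on the boundary, so the pressure trace still cancels exactly.

We also use classical ideas: recovery of normal derivatives from the vorticity [12], approximation of compatible data [10], comparison with smoother solutions to prove strong continuity [2], and contraction in a low norm [8].

## 2. Reformulation and main theorem

Let $\Omega=\Gamma\times(0,1)$, with coordinates $(y,z)$. In each layer put
$$J=h-b_\sigma,\qquad X=(y,b_\sigma+zJ),\qquad P=\nabla X .$$
Then $\det P=J$ and $\sigma J>0$. The wall is $z=0$ and the plate is $z=1$. Compose $p,u,S$ with $X$, keep their names, and define
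$$
q=\sigma p,\qquad V=JP^{-1}u=(Ju',\,u_3-z\,u'\cdot\nabla h),\qquad
w=\frac{V-zh_te_3}{J},\qquad D=\partial_t+w\cdot\nabla .
$$
Note that $w'=u'$. The material derivative becomes $D$, the divergence of $u$ becomes $J^{-1}\operatorname{div}V$, and the pressure gradient becomes $P^{-\top}\nabla p$. Moreover,
$$DV=JP^{-1}Du+\big(u'Dh,\,-u'\cdot D(z\nabla h)\big).$$
Set
$$
k=\frac{\rho}{|J|\rho_p},\qquad K=\frac{|J|}{\rho}P^{-1}P^{-\top},\qquad
\mathcal R=\big((h_t+w'\cdot\nabla h)w',\ -w_3\,w'\cdot\nabla h-z\,w'\cdot(\nabla^2h)w'\big).
$$

Let $U=(q,V,S)$ list the fluid unknowns of all layers. For coefficients $c=(k,K,w,\nu)$ and a pair $Y=(U,\xi)$ with $\xi=\xi(t,y)$, define the linear operator
$$
L_cY=\begin{pmatrix}
Dq+k\operatorname{div}V\\
DV+K\nabla q+z(w'\cdot\nabla\xi_t)e_3\\
DS\\
\xi_{tt}+\Delta^2\xi-\nu\Delta\xi_t-\sum_\sigma q^\sigma|_{z=1}
\end{pmatrix}.
$$
The first three rows occur once for each layer. We write right-hand sides as $\Phi=(F,g)$, with fluid part $F=(F_q,F_V,F_S)$ and plate part $g=g(t,y)$. Also put
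$$\Lambda\xi=(\xi,\xi_t,\nabla\xi,\nabla^2\xi),\qquad \Theta=\Theta(Y)=(U,\Lambda\xi).$$

With $Y=(U,h)$, system (1.1) is equivalent to
$$
L_{c(Y)}Y=\Phi(Y):=(0,\mathcal R,0,G),\qquad V_3=zh_t\ \text{ on }\partial\Omega. \tag{2.1}
$$
Both $c(Y)$ and $\Phi(Y)$ are smooth functions of $(z,\Theta)\in[0,1]\times\mathcal U$. Here $\mathcal U$ is the open set of states with $\sigma J>0$ and $(\sigma q,S)\in\mathcal O_\sigma$ in each layer.

**Norms.** The symbols $\partial$ and $\partial^\alpha$ denote *space-time* derivatives. Functions on $\Gamma$ are regarded as functions on $\Omega$ independent of $z$. Put
$$
\|f(t)\|_s^2=\sum_{|\alpha|\le s}\|\partial^\alpha f(t)\|_{L^2(\Omega)}^2,\qquad
\|f\|_{s,T}=\operatorname*{ess\,sup}_{0<t<T}\|f(t)\|_s .
$$
We write $Q_t=(0,t)\times\Omega$ and $H^m=H^m(Q_T)$. Any norm of a pair $Y$ means that norm of $\Theta(Y)$. Thus $\|Y\|_0$ is equivalent to the $L^2\times H^2\times L^2$ norm of $(U,\xi,\xi_t)$.

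We say that $Y$ is *of class $m$* if $\partial^\alpha\Theta\in C([0,T];L^2)$ for $|\alpha|\le m$. Solutions of (2.1) are required to take values in $\mathcal U$ on $\overline{Q_T}$.

**Data.** A *datum of class $m$* is a family
$$U_j\in H^{m-j}(\Omega),\quad h_j\in H^{m+2-j}(\Gamma)\quad(0\le j\le m),\qquad h_{m+1}\in L^2(\Gamma),$$
standing for the time derivatives at $t=0$. Its norm is the value of $\|Y(0)\|_m$ computed from this family. It is *compatible* if it satisfies the identities obtained by applying $\partial_t^j$, $0\le j\le m-1$, to (2.1) and setting $t=0$.

These identities determine the whole family from $(U_0,h_0,h_1)$, and every solution of class $m$ has a compatible datum. For example, take a steady shear flow along a flat plate in equilibrium. Any $H^m$ perturbation of the fluid supported away from the boundary, with values in $\mathcal U$, gives a compatible datum for every $\nu$.

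**Theorem 1.** *Let $m\ge3$ be an integer and $\nu\in[0,1]$.*

**(a) Existence.** *Let $M_0>0$ and let $\mathcal K\subset\mathcal U$ be compact. There are $T,R>0$, independent of $\nu$, such that every compatible datum of class $m$, with norm at most $M_0$ and with $\Theta(0)$ taking values in $\mathcal K$, gives a solution of (2.1) of class $m$ on $[0,T]$ with $\|Y\|_{m,T}\le R$.*

**(b) Uniqueness.** *Two solutions of class $3$ with the same $(U_0,h_0,h_1)$ coincide.*

**(c) Continuous dependence.** *On the set of data in (a), the map from the datum and $\nu$ to the solution is continuous for the norm $\|\cdot\|_{m,T}$.*

**(d) Continuation.** *If the maximal existence time $T^*$ in class $m$ is finite, then either $\Theta$ leaves every compact subset of $\mathcal U$, or $\partial\Theta$ is unbounded on $Q_{T^*}$. In particular, $T^*$ equals the maximal existence time in class $3$.*

For $m=3$, this is the regularity class of the a priori estimates in [5]. Part (c) includes the limit of vanishing damping.

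## 3. The basic estimate

We use the inequality $\|fg\|_{L^2(\Omega)}\le C\|f\|_{H^a(\Omega)}\|g\|_{H^b(\Omega)}$, valid for $a,b\ge0$ with $a+b>3/2$. Since $m\ge3$, it gives
$$
\|\partial^\gamma f\,\partial^\delta g\|_0\le C\|f\|_{m-1}\|g\|_{m-1}\qquad(|\gamma|+|\delta|\le m-1),\tag{3.1}
$$
$$
\|[\partial^\beta,f]g\|_0\le C\|f\|_{m-1}\|g\|_{m-1}^{3/4}\|g\|_{m-2}^{1/4}\qquad(|\beta|\le m-1).\tag{3.2}
$$
For (3.2), estimate $\partial^\gamma f\,\partial^{\beta-\gamma}g$, $\gamma\neq0$, with $a=m-1-|\gamma|$ and $b=m-\frac54-|\beta-\gamma|$, and interpolate.

For $s\ge2$, the norm $\|\cdot\|_s$ is an algebra norm and controls $L^\infty$. Composition with a smooth function is bounded and Lipschitz on bounded sets of functions with values in a fixed compact subset of its domain. We also have
$$
\|f(t)\|_{m-1}\le\|f(0)\|_{m-1}+t^{1/2}\|f\|_{H^m(Q_t)},\qquad
\|f(t)-f(0)\|_{L^\infty}\le Ct^{1/2}\|f\|_{H^m(Q_t)}.\tag{3.3}
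$$
By Arzelà–Ascoli, sets bounded for $\|\cdot\|_{m,T}$ are precompact for $\|\cdot\|_{m-1,T}$.

Put $\|f\|_*=\|f\|_{m-1,T}+\|f\|_{H^m}$. For fixed $T$ this is equivalent to the $H^m$ norm. We call $c$ *$N$-admissible* if $\nu\in[0,1]$ is constant and
$$
T\le N,\qquad \|c\|_*\le N,\qquad k\ge N^{-1},\qquad K=K^\top\ge N^{-1}I,\qquad w_3|_{\partial\Omega}=0 .
$$
For $\kappa\in[0,1]$ consider the boundary conditions
$$
V_3=0\ \text{ at }z=0,\qquad V_3=\xi_t+\kappa q\ \text{ at }z=1. \tag{$B_\kappa$}
$$
The physical condition is $(B_0)$. Positive $\kappa$ is used only to construct solutions.

**Lemma 2.** *Let $c$ be admissible, let $Y$ satisfy $(B_\kappa)$ and $\|Y\|_{1,T}<\infty$, and let $\Phi=L_cY\in L^1(0,T;L^2)$. Then*
$$\|Y(t)\|_0\le C\Big(\|Y(0)\|_0+\int_0^t\|\Phi\|_0\Big).$$
*The constant depends only on lower bounds for $k,K$ and upper bounds for $T$, $\sup|c|$ and $\int_0^T\|\partial c\|_{L^\infty}\,dt$. In particular, it is bounded in terms of $N$, uniformly in $\kappa$ and $\nu$.*

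*Proof.* Define
$$\zeta=z\,\nabla_y\big(\xi-e^{(1-z)\Delta_y}\xi\big).$$
It vanishes at $z=0$ and $z=1$. By Parseval's identity,
$$\int_0^1\|\nabla_ye^{(1-z)\Delta_y}f\|_{L^2(\Gamma)}^2\,dz\le\tfrac12\|f\|_{L^2(\Gamma)}^2 .$$
Use this with $f=\Delta\xi$ to estimate $\partial_z\zeta$, and with $f=\xi_t$ for the time derivative. We obtain
$$\|\zeta\|_{H^1(\Omega)}+\|\partial_t\zeta-z\nabla\xi_t\|_{L^2(\Omega)}\le C\|\Lambda\xi\|_0.\tag{3.4}$$

Let $W=V+(w'\cdot\zeta)e_3$. Then $W=V$ on $\partial\Omega$, and
$$
\begin{aligned}
Dq+k\operatorname{div}W&=F_q+k\,\partial_z(w'\cdot\zeta),\\
DW+K\nabla q&=F_V+\big[(Dw')\cdot\zeta+w'\cdot(w\cdot\nabla)\zeta+w'\cdot(\partial_t\zeta-z\nabla\xi_t)\big]e_3 .
\end{aligned}
$$
By (3.4), the added terms have $L^2$ norm at most $C(1+\|\partial c\|_{L^\infty})\|\Lambda\xi\|_0$. The energy
$$
E=\sum_\sigma\int_\Omega\big(k^{-1}q^2+K^{-1}W\cdot W+S^2\big)+\int_\Gamma\big(\xi_t^2+|\Delta\xi|^2+\xi^2\big)
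$$
is equivalent to $\|Y\|_0^2$.

Test the fluid equations with $(k^{-1}q,K^{-1}W,S)$ and the plate equation with $\xi_t\in H^2(\Gamma)$. The transport terms give no boundary contribution, because $w_3=0$ on $\partial\Omega$. In each layer the pressure terms give
$$\int_\Omega\operatorname{div}(qW)=\int_{z=1}q(\xi_t+\kappa q).$$
The terms $q\xi_t$ cancel those in the plate equation. Hence
$$
\tfrac12E'+\nu\|\nabla\xi_t\|_0^2+\kappa\sum_\sigma\|q|_{z=1}\|_0^2\le C(1+\|\partial c\|_{L^\infty})E+C\|\Phi\|_0E^{1/2}.
$$
Gronwall's lemma concludes the proof. ∎

## 4. Higher derivatives

A *triple* $(c,Y,\Phi)$ consists of an $N$-admissible $c$, a pair $Y$ satisfying $(B_\kappa)$ with $\|Y\|_{m,T}<\infty$, and $\Phi=L_cY\in H^m$. Its fluid equations have the form
$$
\partial_tU+A_j\partial_jU=\widetilde F:=F-\big(0,\,z(w'\cdot\nabla\xi_t)e_3,\,0\big).\tag{4.1}
$$
The matrices $A_j$ are linear in $c$. Repeated spatial indices are summed, and $\partial_3=\partial_z$.

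Choose $\chi\in C_c^\infty(0,1)$ such that
$$(1-\chi(z))^2w_3^2\le\tfrac12kK_{33}.\tag{4.2}$$
Since $w_3$ vanishes on $\partial\Omega$ and is bounded in $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$, the function $\chi$ can be chosen depending only on $N$. Put
$$M=K^{-1},\qquad\omega_i=\varepsilon_{ijl}M_{lr}\partial_jV_r .$$

Let $(Y^i)$ be the finite list of the following pairs:

1. $\partial^\alpha Y$, where $|\alpha|\le m$ and $\alpha$ contains no $z$-derivative;
2. $(\partial^\beta(\chi\partial_zU),0)$, where $|\beta|\le m-1$;
3. $((0,0,\partial^\beta\varpi),0)$, where $|\beta|\le m-1$ and $\varpi\in\{\omega_1,\omega_2,\partial_zS\}$.

Each $Y^i$ satisfies $(B_\kappa)$. We compute $\Phi^i=L_cY^i$ for a smooth triple.

For type 1, the plate part is $\partial^\alpha g$ and the fluid part is
$$\partial^\alpha F-[\partial^\alpha,A_j]\partial_jU-\big(0,\,z([\partial^\alpha,w']\cdot\nabla\xi_t)e_3,\,0\big).$$
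For types 2 and 3, the plate part is zero. We have
$$
\begin{aligned}
(\partial_t+A_j\partial_j)(\chi\partial_zU)&=\chi\partial_z\widetilde F-\chi(\partial_zA_j)\partial_jU+\chi'A_3\partial_zU,\\
D\omega_i&=\varepsilon_{ijl}\Big[(DM_{lr})\partial_jV_r+M_{lr}\big(\partial_j\widetilde F_{V,r}-\partial_jw\cdot\nabla V_r-\partial_jK_{rs}\,\partial_sq\big)\Big],\\
D\partial_zS&=\partial_zF_S-\partial_zw\cdot\nabla S .
\end{aligned}
$$
The second identity uses $\varepsilon_{ijl}\partial_j\partial_lq=0$. To obtain $\Phi^i$, apply $\partial^\beta$ and subtract the commutator $[\partial^\beta,A_j]\partial_j(\chi\partial_zU)$ or $[\partial^\beta,w]\cdot\nabla\varpi$.

Only *spatial* derivatives of $\widetilde F$ occur in these three identities. They involve $\nabla\xi_t$ and $\nabla^2\xi_t$, which are components of $\partial\Theta$. Therefore each $\Phi^i$ is a finite sum of terms
$$\partial^\gamma f_1\;\partial^\delta f_2,\qquad|\gamma|+|\delta|\le m-1,\tag{4.3}$$
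where:

- $f_1$ is a smooth function of $(z,c)$, possibly multiplied by a component of $\partial c$;
- $f_2$ is a smooth function of $(z,c)$ multiplied by a component of $\partial\Theta$, $\Phi$ or $\partial\Phi$.

For a triple that is not smooth, we *define* $\Phi^i$ by the same expressions.

**Lemma 3.** *Every triple satisfies*
$$\int_0^t\|\Phi^i\|_0\le C(N)\big(\|\Phi\|_{H^m}+\|Y\|_{H^m(Q_t)}\big).$$
*If $(c,Y,\Phi)$ and $(\bar c,\bar Y,\bar\Phi)$ are triples with $\|Y\|_{m,T},\|\bar Y\|_{m,T},\|\Phi\|_*,\|\bar\Phi\|_*\le R$, then*
$$\int_0^t\|\Phi^i-\bar\Phi^i\|_0\le C(N,R)\big(\|c-\bar c\|_*+\|\Phi-\bar\Phi\|_{H^m}+\|Y-\bar Y\|_{H^m(Q_t)}\big).$$

*Proof.* In (4.3) we have $\|f_1\|_{m-1}\le C(1+\|c\|_m)$ and $\|f_2\|_{m-1}\le C(\|Y\|_m+\|\Phi\|_m)$. Similarly,
$$
\begin{aligned}
\|f_1-\bar f_1\|_{m-1}&\le C\|c-\bar c\|_m+C\|c-\bar c\|_{m-1}\|\bar c\|_m,\\
\|f_2-\bar f_2\|_{m-1}&\le C\big(\|Y-\bar Y\|_m+\|\Phi-\bar\Phi\|_m\big)+C\|c-\bar c\|_{m-1}\big(\|\bar Y\|_m+\|\bar\Phi\|_m\big).
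\end{aligned}
$$
Apply (3.1) and the Cauchy–Schwarz inequality in time. ∎

**Lemma 4.** *Put $\mathcal E(t)=\sum_i\|Y^i(t)\|_0$. For almost every $t$,*
$$\|Y\|_m\le C(N)\big(\mathcal E+\|Y\|_{m-1}+\|F\|_{m-1}\big).\tag{4.4}$$
*For two triples as in Lemma 3,*
$$\|Y-\bar Y\|_m\le C(N,R)\Big(\sum_i\|Y^i-\bar Y^i\|_0+\|Y-\bar Y\|_{m-1}+\|F-\bar F\|_{m-1}+\|c-\bar c\|_{m-1}\Big).\tag{4.5}$$

*Proof.* Let
$$\Xi=(\partial_tU,\ \nabla_yU,\ \chi\partial_zU,\ \omega_1,\ \omega_2,\ \partial_zS,\ \widetilde F).$$
The equations for $q$ and $V_3$ express
$$(1-\chi)w_3\,\partial_zq+k\,\partial_zV_3\qquad\text{and}\qquad K_{33}\,\partial_zq+(1-\chi)w_3\,\partial_zV_3$$
linearly in terms of $\Xi$. By (4.2), this system can be solved for $\partial_zq$ and $\partial_zV_3$. Next,
$$(M\partial_zV)_1=\omega_2+(M\partial_1V)_3,\qquad(M\partial_zV)_2=-\omega_1+(M\partial_2V)_3 .$$
The upper left $2\times2$ block of $M$ is positive definite, so these identities determine $\partial_zV'$. Thus
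$$\partial_zU=\mathcal B(z,c)\,\Xi\tag{4.6}$$
for a smooth matrix function $\mathcal B$.

The pairs of type 1 give $\|\Lambda\xi\|_m\le C\mathcal E$. Hence all components of $\Xi$ other than $\partial_tU$ and $\nabla_yU$ have $\|\cdot\|_{m-1}$ norm at most $Ca$, where $a=\mathcal E+\|F\|_{m-1}$.

Let $n_l$ be the sum of $\|\partial^\alpha U\|_0$ over all $|\alpha|=m$ containing exactly $l$ derivatives in $z$. Then $n_0\le\mathcal E$. Apply to (4.6) the derivatives of order $m-1$ containing $l$ derivatives in $z$. By (3.2),
$$n_{l+1}\le C\Big(n_l+a+(\|Y\|_m+a)^{3/4}(\|Y\|_{m-1}+a)^{1/4}\Big).$$
Induction on $l$ and Young's inequality give (4.4). For (4.5), apply the same argument to
$$\partial_z(U-\bar U)=\mathcal B(z,c)(\Xi-\bar\Xi)+\big(\mathcal B(z,c)-\mathcal B(z,\bar c)\big)\bar\Xi .\qquad∎$$

**Proposition 5.** *Every smooth triple satisfies, uniformly in $\kappa$ and $\nu$,*
$$\|Y\|_{m,T}\le C(N)\big(\|Y(0)\|_m+\|\Phi\|_*\big).\tag{4.7}$$

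*Proof.* We have $\mathcal E(0)\le C\|Y(0)\|_m$. Apply Lemma 2 to each $Y^i$, and then use Lemma 3, (4.4) and (3.3). This gives
$$\|Y(t)\|_m^2\le C\Big(\|Y(0)\|_m^2+\|\Phi\|_*^2+\int_0^t\|Y\|_m^2\Big).$$
Gronwall's lemma gives (4.7). ∎

## 5. The linear problem

We use the following published result.

**Theorem A** (Rauch [9], Secchi [13]). *Consider a linear symmetric hyperbolic system on $[0,T]$ times a smooth bounded domain, with coefficients smooth up to the boundary. Suppose that the boundary matrix has constant rank on the boundary. Suppose that the boundary condition is given by a smooth, time-independent family of subspaces that are maximal nonnegative for this matrix. If the forcing is smooth and vanishes for $t\le\tau$, where $\tau>0$, then there is a unique smooth solution vanishing for $t\le\tau$.*

In [13] the regularity is stated in the anisotropic spaces $H^s_*$ for every $s$. Smoothness follows from $H^{2s}_*\subset H^s$. The theorem applies to $\Omega$, which is diffeomorphic to a toroidal shell in $\mathbb R^3$.

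**Lemma 6.** *Let $c$ be smooth and admissible, and let $\Phi$ be smooth and vanish for $t\le\tau$. Then $L_cY=\Phi$, $(B_0)$ has a smooth solution vanishing for $t\le\tau$.*

*Proof.* Fix $\kappa\in(0,1]$. First consider the fluid problem
$$\partial_tU+A_j\partial_jU=F,\qquad V_3|_{z=0}=0,\qquad(V_3-\kappa q)|_{z=1}=\vartheta,\tag{5.1}$$
with smooth $F,\vartheta$ vanishing for $t\le\tau$.

The matrix $\operatorname{diag}(k^{-1},K^{-1},1)$ symmetrizes it. The boundary quadratic form is $2qV_3$ at $z=1$ and $-2qV_3$ at $z=0$. It has rank two and one negative eigenvalue. It is nonnegative on the hyperplanes $\{V_3=\kappa q\}$ and $\{V_3=0\}$ respectively, so these are maximal nonnegative. After subtracting $z\vartheta e_3$ from $V$, Theorem A gives a smooth solution.

For every $s\ge3$ this solution satisfies
$$\|U(t)\|_s^2+\int_0^t\|q|_{z=1}\|_s^2\le C_{s,\kappa}\int_0^t\big(\|F\|_s^2+\|\vartheta\|_s^2\big).\tag{5.2}$$
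Indeed, repeat the proof of Proposition 5 with $m=s$, $\xi=0$ and no plate equation. The only change is the boundary integrand for pairs of type 1, which is now
$$\partial^\alpha q\,(\kappa\,\partial^\alpha q+\partial^\alpha\vartheta)\ge\frac\kappa2|\partial^\alpha q|^2-\frac1{2\kappa}|\partial^\alpha\vartheta|^2 .$$

Now consider $L_cY=\Phi$ with $(B_\kappa)$, and put $W=V+z(w'\cdot\nabla\xi)e_3$. In the unknowns $(q,W,S)$, the fluid equations become (5.1) with $\vartheta=\xi_t+w'\cdot\nabla\xi$ and forcing
$$F+\Big(k\,\partial_z(zw')\cdot\nabla\xi,\ \big[D(zw')\cdot\nabla\xi+z\,w'\cdot(\nabla^2\xi)w'\big]e_3,\ 0\Big).$$
Both $\vartheta$ and the added forcing are linear in $\Lambda\xi$, with smooth coefficients.

Start from $\xi^{(0)}=0$. Given $\xi^{(l)}$, solve this fluid problem. Then solve the plate equation by Fourier series, with the resulting pressures and zero initial data, to obtain $\xi^{(l+1)}$. By (5.2) and the energy inequality for the plate, the quantities $d_l=\|\Lambda(\xi^{(l+1)}-\xi^{(l)})\|_s^2$ satisfy
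$$d_{l+1}(t)\le C_{s,\kappa}\int_0^td_l .$$
So $d_l\le C(C_{s,\kappa}T)^l/l!$, and the iteration converges for every $s$. Its limit is a smooth solution with $(B_\kappa)$.

Proposition 5, applied at every order, bounds these solutions in $C^\infty$ uniformly in $\kappa$. Take a convergent subsequence as $\kappa\to0$. ∎

From now on the boundary condition is $(B_0)$. A datum $(U_j,\xi_j)$ is *compatible with $(c,\Phi)$* if it satisfies the identities obtained from $L_cY=\Phi$ and $(B_0)$ by applying $\partial_t^j$, $j\le m-1$, at $t=0$.

We use the standard trace theorem on the faces $t=0$ and $z\in\{0,1\}$. For $s>l+\frac12$, the map taking a function to its normal derivatives of orders $0,\dots,l$ sends $H^s$ onto $\prod_{j\le l}H^{s-j-1/2}$. It has a bounded right inverse that preserves smoothness.

**Lemma 7.** *Let $c$ be $N$-admissible, let $\Phi\in H^m$, and let a datum of class $m$ be compatible with $(c,\Phi)$. There are smooth triples $(c^n,Y^n,\Phi^n)$, with $c^n$ $2N$-admissible, such that $(c^n,\Phi^n)\to(c,\Phi)$ in $H^m$ and the data of $Y^n$ converge to the given datum.*

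*Proof.* Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

*Step 1: smoothing.* Choose smooth $c^n\to c$ and $(F^n,g^n)\to(F,g)$ in $H^m$, keeping $\nu$ fixed and $K^n$ symmetric. The lateral trace of $w_3^n$ tends to zero. Subtracting a lifting of this trace, we arrange $w_3^n|_{\partial\Omega}=0$.

Put $\xi_j^n=\Pi_n\xi_j$, where $\Pi_n$ is Fourier truncation, and choose smooth $U^n_0\to U_0$ in $H^m(\Omega)$. Define $U_1^n,\dots,U_m^n$ recursively from the time-differentiated equations (4.1), using $c^n,F^n,\xi_j^n$. By the product estimate (3.1) and induction, $U_j^n\to U_j$ in $H^{m-j}(\Omega)$. Hence the errors
$$e_j^n=\big((V_j^n)_3-z\xi_{j+1}^n\big)\big|_{\partial\Omega}\qquad(0\le j\le m)$$
tend to zero in $H^{m-j-1/2}(\partial\Omega)$ for $j\le m-1$.

*Step 2: the kinematic conditions.* We remove $e_0^n,\dots,e_m^n$ in this order. Each time, we add to $U_0^n$ a smooth function $\varphi$ tending to zero in $H^m(\Omega)$, which preserves the conclusions of Step 1.

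Adding $\varphi$ changes $U_j^n$ by a differential operator of order $j$ applied to $\varphi$. The coefficient of $\partial_z^j$ in this operator is $(-A_3^n(0))^j$. Suppose that $\partial_z^i\varphi=0$ on $\partial\Omega$ for $i<j$. Then the earlier errors are unchanged, and the trace of $U_j^n$ changes by $(-A_3^n(0))^j\partial_z^j\varphi$.

On $\partial\Omega$, the matrix $A_3$ acts by $(q,V_3)\mapsto(kV_3,K_{33}q)$. Let $\varphi$ have a single nonzero component $\phi$, namely the $V_3$ component if $j$ is even and the $q$ component if $j$ is odd. Then $e_j^n$ changes by $\mu_j^n\partial_z^j\phi$, where
$$\mu_j^n=(k^nK^n_{33})^{j/2}\quad(j\text{ even}),\qquad\mu_j^n=-K^n_{33}(k^nK^n_{33})^{(j-1)/2}\quad(j\text{ odd}).$$
So we prescribe $\partial_z^j\phi=-e_j^n/\mu_j^n$ on $\partial\Omega$.

We have $\mu_0^n=1$. For $1\le j\le m-1$, the functions $1/\mu_j^n$ are bounded in $H^{m-3/2}(\partial\Omega)$. Since $m-\frac32>1$, they are uniformly bounded multipliers on $H^{m-j-1/2}(\partial\Omega)$. Thus for $j\le m-1$ the trace theorem provides $\phi\to0$ in $H^m(\Omega)$.

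For $j=m$, take near $z=0$
$$\phi=-\frac{z^m}{m!}\,\psi(\lambda z)\,\frac{e_m^n}{\mu_m^n},$$
and the analogous function near $z=1$. For fixed $n$ its $H^m$ norm is $O(\lambda^{-1/2})$, so we choose $\lambda=\lambda_n$ large.

*Step 3: the plate conditions.* For $j\le m-1$, the error in the $j$-th time derivative of the plate equation at $t=0$ is
$$\Pi_n\Big(\sum_\sigma q_j|_{z=1}+\partial_t^jg(0)\Big)-\sum_\sigma q_j^n|_{z=1}-\partial_t^jg^n(0).$$
It tends to zero in $H^{m-j-1/2}(\Gamma)$. By the trace theorem, we can remove these errors by changing $g^n$ by a smooth function that tends to zero in $H^m$.

*Step 4: solving.* Let
$$\widehat Y^n=\Big(\sum_{j\le m}\frac{t^j}{j!}U_j^n,\ \sum_{j\le m+1}\frac{t^j}{j!}\xi_j^n\Big).$$
This pair satisfies $(B_0)$ exactly. The residual $r^n=(F^n,g^n)-L_{c^n}\widehat Y^n$ is smooth, and its time derivatives of order at most $m-1$ vanish at $t=0$. Therefore $\|\psi(\lambda t)r^n\|_{H^m}\le1/n$ for large $\lambda$. Let $Y^n$ be $\widehat Y^n$ plus the solution given by Lemma 6 for the coefficients $c^n$ and the forcing $(1-\psi(\lambda t))r^n$. ∎

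By Proposition 5, these $Y^n$ are bounded in $\|\cdot\|_{m,T}$. A subsequence converges in $\|\cdot\|_{m-1,T}$ to a solution $Y$ of $L_cY=\Phi$, $(B_0)$, with initial values $(U_0,\xi_0,\xi_1)$ and with $\|Y\|_{m,T}<\infty$. Lemma 2 shows that $Y$ is unique, so the whole sequence converges. We call $Y$ the *bounded solution*. The next lemma upgrades the convergence to the top norm.

**Lemma 8.** *Let $(c,Y,\Phi)$ be a triple and $(c^n,Y^n,\Phi^n)$ smooth triples, all with the bounds $N,R$ of Lemma 3. Suppose that $(c^n,Y^n,\Phi^n)\to(c,Y,\Phi)$ in $\|\cdot\|_{m-1,T}$, and that the data of $Y^n$ converge in the class $m$ data norm. Then*
$$\limsup_n\|Y^n-Y\|_{m,T}\le C(N,R)\,\eta,\qquad\eta=\limsup_n\big(\|c^n-c\|_{H^m}+\|\Phi^n-\Phi\|_{H^m}\big).$$

*Proof.* Fix $i$ and $\epsilon>0$. The initial values of $Y^{n,i}$ converge in $L^2\times H^2\times L^2$. Choose a smooth pair $Z_1$ satisfying $(B_0)$ whose initial value is within $\epsilon$ of this limit. For example, take $\xi$ affine in $t$ and $U$ independent of $t$, with $V_3-z\xi_t$ compactly supported in $\Omega$.

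Approximate $\Phi^i-L_cZ_1$ within $\epsilon$ in $L^1(0,T;L^2)$ by a smooth forcing that vanishes near $t=0$. Let $Z_2$ be the bounded solution for $L_c$ with this forcing and zero datum. Put $Z=Z_1+Z_2$. Then
$$L_{c^n}(Y^{n,i}-Z)=(\Phi^{n,i}-\Phi^i)+(\Phi^i-L_cZ)+(L_c-L_{c^n})Z .$$
The middle term has norm at most $\epsilon$ in $L^1(0,T;L^2)$. The last term tends to zero there, because $c^n\to c$ uniformly. Lemma 2 gives
$$\limsup_n\|Y^{n,i}-Z\|_{0,t}\le C\epsilon+C\limsup_n\int_0^t\|\Phi^{n,i}-\Phi^i\|_0 .$$
The $Y^{n,i}$ are bounded in $\|\cdot\|_{0,T}$ and converge to $Y^i$ in distributions. By weak lower semicontinuity, $\|Y^i-Z\|_{0,t}$ obeys the same bound. Add the two bounds and let $\epsilon\to0$.

Put $d(t)=\limsup_n\|Y^n-Y\|_{m,t}\le2R$. The bound just obtained, Lemma 3, (4.5) and Fatou's lemma give
$$d(t)^2\le C\eta^2+C\int_0^td^2 .$$
Gronwall's lemma concludes the proof. ∎

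**Proposition 9.** *Under the hypotheses of Lemma 7, the problem $L_cY=\Phi$, $(B_0)$ has a unique solution of class $m$ with the given datum. It satisfies (4.7), and it is the limit in $\|\cdot\|_{m,T}$ of the smooth solutions of Lemma 7. Moreover, Lemma 8 remains true if the approximating triples are not smooth, provided each $Y^n$ is of class $m$.*

*Proof.* Apply Lemma 8, with $\eta=0$, to the sequence of Lemma 7 and the bounded solution. The convergence in $\|\cdot\|_{m,T}$ gives continuity in time, the full datum, and (4.7).

For the last assertion, use what was just proved to replace the $n$-th triple by a smooth one within distance $1/n$, measured in $\|\cdot\|_*$ for $c^n,\Phi^n$ and in $\|\cdot\|_{m,T}$ for $Y^n$. ∎

## 6. Proof of Theorem 1

For two triples, the difference $Y-\bar Y$ satisfies $(B_0)$ exactly, because this condition is linear. Also,
$$L_c(Y-\bar Y)=\Phi-\bar\Phi-(L_c-L_{\bar c})\bar Y,\qquad\|(L_c-L_{\bar c})\bar Y\|_0\le C\|c-\bar c\|_0\|\bar Y\|_3 .$$
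By Lemma 2, with $C$ depending on $N$ and $\|\bar Y\|_{3,T}$,
$$\|(Y-\bar Y)(t)\|_0\le C\|(Y-\bar Y)(0)\|_0+C\int_0^t\big(\|c-\bar c\|_0+\|\Phi-\bar\Phi\|_0\big).\tag{6.1}$$

### (a) Existence

The datum determines the time derivatives of $c(Y)$ and $\Phi(Y)$ at $t=0$. For $j\le m-1$, the $j$-th derivatives are bounded in $H^{m-j}(\Omega)$ in terms of $M_0$ and $\mathcal K$. By compatibility, those of $w_3$ vanish on $\partial\Omega$.

By the trace theorem, there are $c^0,\Phi^0\in H^{m+1/2}(Q_1)$ with these initial derivatives. We keep $\nu$ constant, $K^0$ symmetric and $g^0$ independent of $z$. The lateral traces of $w_3^0$ lie in $H^m((0,1)\times\Gamma)$, and their time derivatives of order at most $m-1$ vanish at $t=0$. Subtract
$$(1-z)\,w_3^0|_{z=0}+z\,w_3^0|_{z=1}$$
from $w_3^0$. This preserves the initial derivatives and an $H^m$ bound, and makes $w_3^0$ vanish on $\partial\Omega$.

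Choose $N=N(M_0,\mathcal K)$ such that $k,K\ge2/N$ at $t=0$ and
$$\|c^0\|_*,\ \|\Phi^0\|_*\le N-1\qquad\text{on }Q_1 .$$
Let $R=C(N)(M_0+N)$, where $C(N)\ge1$ is the constant of Proposition 9. In what follows, $T\le1$ is small, depending only on $M_0$ and $\mathcal K$.

Let $\mathcal X$ be the set of pairs $Y$ that satisfy $(B_0)$ and $\|Y\|_{m,T}\le R$, and whose derivatives $\partial_t^j\Theta(0)$, $j\le m-1$, are those prescribed by the datum. By weak compactness and Arzelà–Ascoli, $\mathcal X$ is complete for the metric $\|\cdot\|_{0,T}$. By (3.3), $c^0$ is $N$-admissible for small $T$. Proposition 9 applied to $(c^0,\Phi^0)$ then shows that $\mathcal X$ is nonempty.

Let $Z\in\mathcal X$. By (3.3), $\Theta(Z)$ stays in a fixed compact neighbourhood of $\mathcal K$ inside $\mathcal U$. Therefore
$$\|c(Z)\|_{H^m}+\|\Phi(Z)\|_{H^m}\le C(R)\,T^{1/2}.$$
Condition $(B_0)$ for $Z$ says exactly that its transport field satisfies $w_3|_{\partial\Omega}=0$. By (3.3) again, $c(Z)$ is $N$-admissible and $\|\Phi(Z)\|_*\le N$ for small $T$. The datum is compatible with $(c(Z),\Phi(Z))$.

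Let $\mathcal TZ$ be the solution given by Proposition 9. By (4.7), $\mathcal TZ\in\mathcal X$. Since $c(Z)$ and $\Phi(Z)$ are Lipschitz functions of $\Theta(Z)$, (6.1) gives
$$\|\mathcal TZ-\mathcal T\bar Z\|_{0,T}\le C(N,R)\,T\,\|Z-\bar Z\|_{0,T}.$$
So $\mathcal T$ is a contraction for small $T$. Its fixed point solves (2.1), and is of class $m$ by Proposition 9. No constant depends on $\nu$.

### (b) Uniqueness

Apply (6.1) with $m=3$ to the two solutions. The integrand is at most $C\|Y-\bar Y\|_0$, so Gronwall's lemma gives $Y=\bar Y$.

### (c) Continuous dependence

Suppose the data and damping coefficients of $Y^n$ converge to those of $Y$. By (6.1) and Gronwall's lemma, $Y^n\to Y$ in $\|\cdot\|_{0,T}$. By compactness the convergence holds in $\|\cdot\|_{m-1,T}$, and then $c(Y^n)$ and $\Phi(Y^n)$ also converge in that norm. Moreover,
$$\|c(Y^n)-c(Y)\|_{H^m}+\|\Phi(Y^n)-\Phi(Y)\|_{H^m}\le C(R)\,T^{1/2}\big(\|Y^n-Y\|_{m,T}+|\nu^n-\nu|\big).$$
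Lemma 8, in the form given by Proposition 9, yields
$$\limsup_n\|Y^n-Y\|_{m,T}\le C(N,R)\,T^{1/2}\limsup_n\|Y^n-Y\|_{m,T}.$$
We choose $T$ in (a) so that also $C(N,R)T^{1/2}<1$. The upper limit is then zero.

### (d) Continuation

Suppose that $T^*<\infty$, that $\Theta$ stays in a compact subset of $\mathcal U$, and that $\partial\Theta$ is bounded. Then $c=c(Y)$ is Lipschitz on $Q_{T^*}$, and $k,K$ are bounded below. So a single $\chi$ satisfies (4.2) on all of $Q_{T^*}$. We use it to define $Y^i$, $\Phi^i$ and $\mathcal E$. Below, $t\in[T^*/2,T^*)$, and the constants do not depend on $t$.

On $[0,t]$, apply Lemma 2 to the pairs $Y^{n,i}$ formed from the smooth approximations of Proposition 9. Since $\partial c^n\to\partial c$ in $L^2(0,t;L^\infty)$, the constant in that lemma is bounded independently of $t$ for large $n$. Lemma 3, which holds for any fixed $\chi$, allows us to pass to the limit. We obtain
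$$\mathcal E(t)\le C\Big(1+\sum_i\|\Phi^i\|_{L^2(Q_t)}\Big).$$

We now use the Moser composition estimate and the Gagliardo–Nirenberg–Moser inequality
$$\|\partial^\gamma f\,\partial^\delta g\|_{L^2(Q_t)}\le C\big(\|f\|_{L^\infty}\|g\|_{H^s(Q_t)}+\|g\|_{L^\infty}\|f\|_{H^s(Q_t)}\big),\qquad|\gamma|+|\delta|\le s .$$
Their constants are uniform for $t\in[T^*/2,T^*)$. The factors $f_1,f_2$ in (4.3) are now smooth functions of $(z,\Theta,\partial\Theta)$, which ranges in a compact set. Taking $s=m-1$ gives
$$\mathcal E(t)\le C\big(1+\|\Theta\|_{H^m(Q_t)}\big).\tag{6.2}$$

Likewise, $\partial(\mathcal B(z,c))$ and $\Xi$ are smooth functions of $(z,\Theta,\partial\Theta)$. Taking $s=m-2$ gives, for $|\beta|=m-1$,
$$\|[\partial^\beta,\mathcal B]\,\Xi\|_{L^2(Q_t)}\le C\big(1+\|\Theta\|_{H^{m-1}(Q_t)}\big).$$
We also have
$$\|\widetilde F\|_{H^{m-1}(Q_t)}\le C\big(1+\|\Theta\|_{H^{m-1}(Q_t)}+\|\Lambda h\|_{H^m(Q_t)}\big).$$
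The induction in Lemma 4, carried out in $L^2(Q_t)$, therefore yields
$$\|\Theta\|_{H^m(Q_t)}\le C\big(1+\|\mathcal E\|_{L^2(0,t)}+\|\Theta\|_{H^{m-1}(Q_t)}\big).$$
The last term is absorbed by interpolation, since $\Theta$ is bounded. With (6.2), this gives
$$\mathcal E(t)^2\le C\Big(1+\int_0^t\mathcal E^2\Big).$$

Hence $\mathcal E$ is bounded and $\Theta\in H^m(Q_{T^*})$. It follows that $c(Y)$ is $N$-admissible and $\|\Phi(Y)\|_*\le N$ on every $[0,t]$, with a single $N$. By Proposition 9, $\|Y(t)\|_m$ is bounded on $[0,T^*)$.

The time derivatives of $Y$ at any $t<T^*$ form a compatible datum. Parts (a) and (b), applied at a time close to $T^*$, extend the solution beyond $T^*$. This is a contradiction.

Finally, a solution of class $3$ has bounded $\partial\Theta$ and compact range in $\mathcal U$ on every compact time interval. So the maximal existence time does not depend on $m$. ∎
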